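\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\mult}{mult}

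\title{\textbf{Secondary Polytopes and\\ Hypergeometric Series of Matroids}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We attach a principal determinant, a secondary polytope and a hypergeometric system to any hyperplane arrangement together with any finite set of Laurent monomials in its linear forms. The toric theory of Gel'fand, Kapranov and Zelevinsky and the matroid theory of Matsubara-Heo and Telen are two special cases. Regular triangulations are replaced by collections of flags of flats, weighted by beta invariants. Each collection gives the holonomic rank, a vertex of the secondary polytope, and a basis of convergent series solutions. The theory contains, as functions of their physical variables, the Feynman integrals of all series-parallel graphs with independent masses and momenta, and those of all graphs in two dimensions.
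\end{abstract}

\section{Introduction}

In the work of Gel'fand, Kapranov and Zelevinsky (GKZ), the Euler integrals of a Laurent polynomial with support $A$ are governed by the regular triangulations of $A$. A single triangulation gives the number of independent integrals, a vertex of the Newton polytope of the principal $A$-determinant, and a basis of series solutions \cite{GKZ,GZK}. For this, the coefficients of the polynomial must be independent. In particle physics they rarely are, and Feynman integrals are in general only restrictions of GKZ functions to special subspaces \cite{dlC,Kla}. Matsubara-Heo and Telen \cite{MT} found a parallel theory for the rational functions $\sum_i z_i/\ell_i$, which captures banana Feynman integrals without any restriction. They left the construction of series solutions open \cite[Question 7.7]{MT}.

We show that both theories are instances of a single one, in which regular triangulations have an exact analog. This answers their question, and it extends the unrestricted description of banana integrals to two large classes of Feynman integrals.

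Let $L\subset\C^{n+1}$ be a linear space of dimension $d+1$ on which no coordinate vanishes identically. The coordinates restrict to linear forms $\ell_0,\dots,\ell_n$ on $L$, with matroid $M$ on $[n]=\{0,\dots,n\}$. We write $\hU=L\cap(\C^\times)^{n+1}$ and $U=\hU/\C^\times$. Let $A$ be an integer matrix with columns $a_0,\dots,a_N\in\Z^{n+1}$, and set
\[
f_z\,=\,z_0\,\ell^{a_0}+\cdots+z_N\,\ell^{a_N},\qquad X_z\,=\,\{t\in U\,:\,f_z(t)\neq0\}.
\]
We assume that each column of $A$ sums to $-1$. Any homogeneous $f_z$ takes this form after multiplication by a monomial. Our Euler integrals are
\begin{equation}\label{eq:euler}
g_\Gamma(z)\,=\,\int_\Gamma f_z(t)^{-s}\,\ell(t)^u\,\Omega(t),\qquad s+u_0+\cdots+u_n+d+1=0,
\end{equation}
where $\Omega$ is the standard form on $\P^d$ and $\Gamma$ is a twisted cycle on $X_z$. The GKZ setting is $L=\C^{n+1}$. The setting of \cite{MT} is $A=-\mathrm{Id}$.

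Put $\chi_z=(-1)^d\chi(X_z)$ and let $\chi^*$ be its generic value. We assume throughout that $\chi^*>0$. The \emph{principal determinant} of $(L,A)$ is the Euler discriminant in the sense of \cite{Est13}:
\[
E_{L,A}\,=\,\prod_\Delta\Delta^{\chi^*-\chi_\Delta}.
\]
The product is over all irreducible hypersurfaces $V(\Delta)\subset\C^{N+1}$, and $\chi_\Delta$ is the generic value of $\chi_z$ on $V(\Delta)$.

A \emph{flag} $\F$ is a chain of flats $\emptyset=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_{k+1}=[n]$, with $k\geq 0$. Let $\beta(\F)$ be the product of the beta invariants of the minors $(M|F_p)/F_{p-1}$, and let $e_F$ be the indicator vector of $F$. The following notion replaces the simplices of a regular triangulation.

\begin{definition}\label{def:cell}
Let $w\in\R^{N+1}$. A \emph{$w$-cell} is a pair $(\F,I)$ of a flag as above and a set $I\subset\{0,\dots,N\}$ of size $k+1$, with the following two properties.
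\begin{enumerate}\itemsep0em
\item The square matrix $K=(\langle e_{F_p},a_j\rangle)_{1\le p\le k+1,\,j\in I}$ is invertible.
\item The unique vector $v=\sum_{p=1}^{k+1}c_p\,e_{F_p}$ with $w_j+\langle v,a_j\rangle=0$ for all $j\in I$ satisfies $c_1,\dots,c_k>0$ and $w_j+\langle v,a_j\rangle>0$ for all $j\notin I$.
\end{enumerate}
The \emph{multiplicity} of the cell is $\mult(\F,I)=|\det K|\cdot\beta(\F)$.
\end{definition}

Let $\nabla(L,A)$ be the set of all $z$ for which $f_z$ has a critical point on $\hU$. Differentiating $f_z$ gives a Horn--Kapranov description, in which $\star$ is the Hadamard product:
\[
\nabla(L,A)\,=\,\bigl\{(\lambda_j\,x^{-a_j})_{j}\,:\,x\in\hU,\ \lambda\in\C^{N+1},\ A\lambda\in x\star L^\perp\bigr\}.
\]
Each $v\in\Trop(L)$ gives an \emph{initial pair} $(L_v,A_v)$. Here $L_v$ is the initial linear space, and $A_v$ consists of the columns minimizing $\langle v,a_j\rangle$. There are finitely many initial pairs. We view $\nabla(L_v,A_v)$ as a subset of $\C^{N+1}$ by leaving the other coordinates free.

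\begin{theorem}\label{thm:main1}
For any pair $(L,A)$ as above and generic $w\in\R^{N+1}$, the following hold.
\begin{enumerate}\itemsep0em
\item The sum of the multiplicities of all $w$-cells is $\chi^*$. (Theorem \ref{thm:polytope})
\item We have $V(E_{L,A})=\{z:\chi_z\neq\chi^*\}=\bigcup_{v\in\Trop(L)}\nabla(L_v,A_v)$. (Theorem \ref{thm:ED})
\item The monomial of $E_{L,A}$ of smallest $w$-weight is $\prod_{(\F,I)}\bigl(\prod_{j\in I}z_j\bigr)^{\mult(\F,I)}$, where the product is over all $w$-cells. (Theorem \ref{thm:polytope})
\end{enumerate}
\end{theorem}

Part 3 lists all vertices of the Newton polytope of $E_{L,A}$. We call this polytope the \emph{secondary polytope} of $(M,A)$. It does not depend on the realization $L$ of $M$.

\begin{example}\label{ex:extremes}
If $L=\C^{n+1}$, only complete flags have $\beta(\F)\neq0$. The cells of positive multiplicity are the simplices of the regular triangulation given by $w$, weighted by their volumes.

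If $A=-\mathrm{Id}$, order the coordinates so that $w_0<\dots<w_n$ and put $i_p=\min(F_p\setminus F_{p-1})$. The matrix $K$ is invertible if and only if $I$ contains one element from each set $F_p\setminus F_{p-1}$, and then $|\det K|=1$. Condition 2 says that $I=\{i_1,\dots,i_{k+1}\}$ and $i_1>\dots>i_{k+1}$. Hence the cells correspond to these \emph{decreasing flags}, and $\chi^*$ is the sum of their numbers $\beta(\F)$. By \cite[Theorem 6.1]{MT}, $E_{L,A}$ has the same zeros as the principal matroid determinant, though its exponents are different in general.

For the uniform matroid of rank three on four elements, seven decreasing flags have $\beta(\F)=1$ and the others have $\beta(\F)=0$. Their sets $I$ are the proper subsets of $\{0,1,2,3\}$ containing $0$. We find $\chi^*=7$ and the monomial $z_0^7z_1^3z_2^3z_3^3$. This agrees with the computations in \cite{MT}, by which $E_{L,A}$ is $(z_0z_1z_2z_3)^3$ times the equation of the Steiner quartic.
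\end{example}

The \emph{hypergeometric system} $M_{L,A}(u)$ is the $D_{\C^{N+1}}$-module given by the following equations for a family of functions $g_b(z)$, $b\in\Z^{n+1}$:
\begin{align}
\partial_j\,g_b&=g_{b+a_j},&&j=0,\dots,N,\label{eq:s1}\\
\textstyle\sum_i\eta_i\,g_{b+e_i}&=0,&&\eta\in L^\perp,\label{eq:s2}\\
\textstyle\sum_i\xi_i\,\bigl(u_i+b_i+\sum_j a_{ij}\,z_j\partial_j\bigr)\,g_{b-e_i}&=0,&&\xi\in L.\label{eq:s3}
\end{align}
We call $u$ \emph{generic} if $1,u_0,\dots,u_n$ are linearly independent over $\Q$. An \emph{exponent} of a cell $(\F,I)$ is a vector $\gamma\in\C^{N+1}$ supported on $I$ such that $\langle e_{F_p},u+A\gamma\rangle\in\Z$ for all $p$. Modulo $\Z^I$, there are $|\det K|$ exponents. In Section \ref{sec:5} we attach to each of them a $\beta(\F)$-dimensional space $H_{\F,\gamma}$ of twisted cycles which wind around the flag $\F$. For $\Gamma\in H_{\F,\gamma}$ we put
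\begin{equation}\label{eq:series}
g_b(z)\,=\,\sum_{m\in\Z^{N+1}}\frac{z^{\gamma+m}}{(\gamma+m)!}\,\int_\Gamma\ell(t)^{\,u+b+A(\gamma+m)}\,\dd t .
\end{equation}
Here $\dd t$ is a constant volume form on $L$, and $(\gamma+m)!$ is the product of the values of the gamma function at $\gamma_j+m_j+1$. For $L=\C^{n+1}$, the cycle $\Gamma$ is a compact torus and \eqref{eq:series} is the gamma series of \cite{GZK}. In general, the coefficients are periods of the minors $(M|F_p)/F_{p-1}$.

\begin{theorem}\label{thm:main2}
For generic $u$ and $w$, the system $M_{L,A}(u)$ has the following properties.
\begin{enumerate}\itemsep0em
\item It is regular holonomic of rank $\chi^*$, with singular locus $V(E_{L,A})$. The components $g_0$ of its solutions are the Euler integrals \eqref{eq:euler}. (Proposition \ref{prop:GM})
\item Let $(\F,I)$ range over the $w$-cells, $\gamma$ over their exponents modulo $\Z^I$, and $\Gamma$ over a basis of $H_{\F,\gamma}$. For small $\varepsilon>0$, the series \eqref{eq:series} converge for $\frac12\varepsilon^{w_j}<|z_j|<2\varepsilon^{w_j}$, and they form a basis of solutions. (Theorem \ref{thm:series})
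\end{enumerate}
\end{theorem}

Corollary \ref{cor:MT} specializes this to the matroid hypergeometric system of \cite{MT}. For our last result, we say that a Feynman graph has \emph{independent kinematics} if a momentum enters at each vertex, and the masses and scalar products are constrained only by momentum conservation.

\begin{theorem}\label{thm:main3}
Let $G$ be a $2$-connected series-parallel graph with independent kinematics, for instance any $2$-connected two-loop graph. In any space-time dimension, its Feynman integral has the form \eqref{eq:euler} for an explicit pair $(L,A)$, where $z_0,\dots,z_N$ are linearly independent linear forms in the squared masses and scalar products.
\end{theorem}

Proposition \ref{prop:2d} is the analog for arbitrary graphs in two dimensions. In both cases, generic $u$ means that each linear form carries its own analytic regulator. The usual exponents are special values of $u$. Remark \ref{rem:physical} locates the singularities at those values, but we do not describe the limits of the series there.

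Several ingredients are known. The varieties $X_z$ are engineered complete intersections in the sense of Esterov \cite{Est25}. Theorem \ref{thm:main1}(1), and the Newton polytope up to translation, can also be obtained from his tropical characteristic classes \cite{Est18} and their computation for matroids in \cite{LRS}. Matsubara-Heo \cite{Mat} proved in greater generality that the Euler discriminant locus is a hypersurface and is the singular locus of the Euler integrals. The point of Theorem \ref{thm:main1}(2) is that \emph{every} degenerate initial form lowers $\chi_z$. For our families, parts 2 and 3 address the questions on bifurcation sets raised in \cite[Section 2.1]{Est25}. Counting local solutions by Euler characteristics of boundary strata goes back to A'Campo and Sabbah \cite{Sab}. Decreasing flags also appear in the work of Briand, Kayser and Weigert \cite{BKW} on the degree of the matroid discriminant. Unrestricted GKZ systems for some small graphs were found in \cite{FCCZ}.

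Section \ref{sec:2} collects the results we use. Theorem \ref{thm:main1} is proved in Sections \ref{sec:3} and \ref{sec:4}, Theorem \ref{thm:main2} in Section \ref{sec:5}, and Theorem \ref{thm:main3} in Section \ref{sec:6}. Section \ref{sec:7} lists open questions.

\section{Preliminaries on very affine varieties}\label{sec:2}

The tropical linear space $\Trop(L)$ consists of the vectors $v=\sum_p c_p\,e_{F_p}$, where $\F$ is a flag, $c_1,\dots,c_k>0$ and $c_{k+1}\in\R$. The flag is determined by $v$. Modulo $\R e_{[n]}$, these sets are the relatively open cones of the \emph{Bergman fan}.

Given $\F$, choose blocks of linear coordinates $t=(t^{(1)},\dots,t^{(k+1)})$ on $L$ such that the first $p$ blocks form a basis for the span of $\{\ell_i:i\in F_p\}$. For $i\in F_p\setminus F_{p-1}$ we write
\begin{equation}\label{eq:split}
\ell_i\,=\,\bar\ell_i(t^{(p)})+\ell_i'(t^{(1)},\dots,t^{(p-1)}).
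\end{equation}
The forms $\bar\ell_i$ are nonzero, and those in the $p$-th block realize $(M|F_p)/F_{p-1}$. Together they parametrize $L_v$. Let $\hU_\F$ be the complement of their zeros. The torus $(\C^\times)^{k+1}$ scales the blocks. The quotient $U_\F$ is a product of projective arrangement complements, and $(-1)^{d-k}\chi(U_\F)=\beta(\F)$.

\begin{theorem}[\cite{DP,Tev}]\label{thm:compact}
Let $\Sigma$ be a unimodular refinement of the Bergman fan. The closure $Y$ of $U$ in the toric variety of $\Sigma$ is smooth, proper and transversal to the torus orbits. Thus $D=Y\setminus U$ has simple normal crossings, and $\Omega^1_Y(\log D)$ is generated by the forms $\dlog(\ell_i/\ell_0)$. If $v$ lies in the relative interior of a cone of $\Sigma$ and has flag $\F$, then the corresponding stratum of $Y$ is the quotient of $\hU_\F$ by a subtorus of $(\C^\times)^{k+1}$. For the Bergman fan itself, it is $U_\F$.
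\end{theorem}

\begin{theorem}\label{thm:known}
Let $X$ be a smooth irreducible closed subvariety of $(\C^\times)^r$, and set $\chi=(-1)^{\dim X}\chi(X)$.
\begin{enumerate}\itemsep0em
\item For $c$ in a dense Zariski open subset of $\C^r$, the function $x^c$ has exactly $\chi$ critical points on $X$, all of them nondegenerate.
\item If $1,u_1,\dots,u_r$ are linearly independent over $\Q$, then the cohomology of $X$ twisted by $x^u$ is concentrated in degree $\dim X$ and has dimension $\chi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 is \cite[Theorem 1]{Huh}. The characters for which part 2 fails form a proper subset of the character torus \cite{GL}. This subset is a finite union of torsion translates of subtori \cite{BW}, so it misses the character $x^u$.
\end{proof}

Let $Z$ be an effective $k$-cycle in $\P^N$ whose components meet the dense torus. Its resultant $\mathrm{Res}(Z)$ is the Chow form of $Z$, written in the entries of a $(k+1)\times(N+1)$ matrix. We fix a generic such matrix $B$ and set $R_Z(z)=\mathrm{Res}(Z)(B\cdot\mathrm{diag}(z))$.

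\begin{theorem}[{\cite{KSZ}, \cite[Theorem 2.2]{DFS}}]\label{thm:chow}
For generic $w$, the monomial of $R_Z$ of smallest $w$-weight is $\prod_{|I|=k+1}(\prod_{j\in I}z_j)^{m_I}$, and $\sum_I m_I=\deg Z$. Here $m_I$ counts the points in which $w+\Trop(Z)$ meets the cone spanned by $\{e_j:j\notin I\}$ in $\R^{N+1}/\R\mathbf 1$. Each point is weighted by the multiplicity of $\Trop(Z)$ times the lattice index of the intersection.
\end{theorem}

\section{Euler discriminants and initial pairs}\label{sec:3}

Set $\nabla=\bigcup_v\nabla(L_v,A_v)$. We choose $\Sigma$ in Theorem \ref{thm:compact} so that $\min_j\langle v,a_j-a_0\rangle$ is linear on each cone. Then $(\ell^{a_0}:\dots:\ell^{a_N})$ extends to a morphism $\varphi:Y\to\P^N$. Let $H$ be the pullback of the hyperplane class, and let $V_z\subset Y$ be the zero scheme of the section $f_z$ of $\varphi^*\mathcal O(1)$.

\begin{lemma}\label{lem:transversal}
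We have $z\notin\nabla$ if and only if $V_z$ is a smooth divisor transversal to all strata of $Y$. In particular, $\nabla$ is a proper closed subset of $\C^{N+1}$. For $z\notin\nabla$,
\begin{equation}\label{eq:chern}
\chi_z\,=\,\chi^*\,=\,\sum_{k=0}^d\int_Y c_{d-k}\bigl(\Omega^1_Y(\log D)\bigr)\,H^k .
\end{equation}
\end{lemma}

\begin{proof}
On the stratum given by $v$, the section $f_z$ is induced by the function $\sum_{a_j\in A_v}z_j\bar\ell^{a_j}$ on $\hU_\F$. This function has degree $-1$, so it vanishes at its critical points. Hence its critical points are the points where transversality fails. Closedness follows because $Y$ is proper, and $\nabla\ne\C^{N+1}$ by Bertini's theorem. For $z\notin\nabla$, the number $\chi_z$ is the top Chern number of $\Omega^1_Y(\log(D+V_z))$. By the residue sequence, the total Chern class of this bundle is $c(\Omega^1_Y(\log D))/(1-H)$.
\end{proof}

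The converse uses Jelonek's observation \cite{Jel} that a dominant, generically finite map of affine varieties with smooth target fails to be finite along a hypersurface.

\begin{theorem}\label{thm:ED}
The set $\nabla$ has pure codimension one, and $\chi_z<\chi^*$ for every $z\in\nabla$. Hence $\nabla=\{z:\chi_z\ne\chi^*\}=V(E_{L,A})$.
\end{theorem}

\begin{proof}
Let $\hY$ be the total space of $\varphi^*\mathcal O(-1)$, with its proper map $y:\hY\to\C^{N+1}$. Setting $y_j=\ell^{a_j}$ identifies $\hU$ with the complement of a normal crossing divisor $\widehat D\subset\hY$, which consists of the zero section and the preimage of $D$. The function $f_z=\sum_jz_jy_j$ is regular on $\hY$. The forms $\omega_c=\sum_ic_i\dlog\ell_i$, $c\in\C^{n+1}$, generate $\Omega^1_{\hY}(\log\widehat D)$. Therefore
\[
\mathcal C\,=\,\bigl\{(p,z,c)\,:\,\dd f_z+\omega_c\text{ vanishes at }p\in\hY\text{ as a logarithmic form}\bigr\}
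\]
is a vector bundle over $\hY$. It is irreducible, of the same dimension as $\mathcal B=\C^{N+1}\times\C^{n+1}$. Let $\Lambda\subset\C^{N+1}\times\mathcal B$ be its image under $(p,z,c)\mapsto(y(p),z,c)$. This is closed, irreducible, and stable under simultaneous scaling of $y$ and $c$.

Locally $f_z=\tau h$, where $\tau$ is a fiber coordinate and $h$ is an equation of $V_z$. Thus $\dd f_z=\tau(h\dlog\tau+\dd h)$, and Lemma \ref{lem:transversal} gives
\begin{equation}\label{eq:criterion}
z\in\nabla\quad\Longleftrightarrow\quad(y,z,0)\in\Lambda\ \text{ for some }y\neq0 .
\end{equation}
Let $|c|=\sum_ic_i\neq0$. Contracting with the Euler vector field shows that $f_z=|c|$ at each zero of $\dd f_z+\omega_c$ in $\hU$. These zeros therefore correspond bijectively to the critical points of $\ell^c$ on $X_z\simeq\{t\in\hU:f_z(t)=1\}$. By Theorem \ref{thm:known}(1), there are $\chi^*>0$ of them for generic $(z,c)$. Hence $\Lambda\to\mathcal B$ is dominant and generically finite.

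Let $S\subset\mathcal B$ be the union of the polar divisors of the coefficients of the minimal polynomials of $y_0,\dots,y_N$ over $\C(\mathcal B)$. The fibers of $\Lambda$ over $\mathcal B\setminus S$ are finite. Over each neighborhood of a point $(z,c)\in S$, the function $y$ is unbounded on $\Lambda$. Otherwise, those coefficients would be bounded, hence regular at $(z,c)$. Rescaling an unbounded sequence to $\|y\|=1$ and passing to a limit, we find $z\in\nabla$ by \eqref{eq:criterion}. Thus $S\subset\nabla\times\C^{n+1}$. Since $S$ has pure codimension one, it equals $S'\times\C^{n+1}$ for some $S'\subset\nabla$ of pure codimension one. If $z\notin S'$, then the fiber of $\Lambda$ over $(z,0)$ is finite and stable under scaling. By \eqref{eq:criterion}, $z\notin\nabla$. We conclude that $\nabla=S'$.

Finally, let $z\in\nabla$. For generic $c$, there are $\chi_z$ nondegenerate critical points on $X_z$. They extend to holomorphic sections of $\mathcal C\to\mathcal B$ near $(z,c)$, so $\chi_z\le\chi^*$. Suppose that equality holds. Then these sections contain all critical points in $\hU$ over generic nearby parameters. Such critical points have dense image in the irreducible variety $\Lambda$. Hence $y$ is bounded over a neighborhood of $(z,c)$, which contradicts $(z,c)\in S$.
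\end{proof}

\section{Chow forms and secondary polytopes}\label{sec:4}

We show that $E_{L,A}$ has the same Newton polytope as a product of specialized resultants. For $0\le k\le d$, choose $k+1$ generic linear combinations of the forms $\dlog(\ell_i/\ell_0)$. Let $P_k$ be the cycle in $U$ on which they are linearly dependent. On any compactification $Y$ from Theorem \ref{thm:compact}, these forms are generic sections of a globally generated bundle. By Kleiman's transversality theorem, their degeneracy locus meets each stratum in codimension $d-k$. It is therefore the closure $\overline P_k$, and it represents $c_{d-k}(\Omega^1_Y(\log D))$. We set
\[
Z_k\,=\,\varphi_*\overline P_k,\qquad R\,=\,R_{Z_0}R_{Z_1}\cdots R_{Z_d}.
\]
By \eqref{eq:chern}, we have $\chi^*=\sum_k\deg Z_k$.

\begin{lemma}\label{lem:R}
For generic $w$, the multiplicities of the $w$-cells sum to $\chi^*$, and the monomial of $R$ of smallest $w$-weight is $\prod_{(\F,I)}(\prod_{j\in I}z_j)^{\mult(\F,I)}$.
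\end{lemma}

\begin{proof}
Consider the compactification given by the Bergman fan. Since $\overline P_k$ misses the strata of codimension greater than $k$, its tropicalization is supported on the $k$-dimensional cones. The multiplicity of the cone of $\F$ is the intersection number of $\overline P_k$ with the closure of $U_\F$ \cite[Section 3]{ST}. On that closure, $\Omega^1_Y(\log D)$ is an extension of a trivial bundle by the logarithmic cotangent bundle. Hence the intersection number is $(-1)^{d-k}\chi(U_\F)=\beta(\F)$, in agreement with \cite{LRS}.

By \cite[Theorem 3.12]{ST}, $\Trop(Z_k)$ is the push-forward of this weighted fan under $v\mapsto A^\top v$. The intersection points in Theorem \ref{thm:chow} thus come from the pairs $(\F,I)$ in Definition \ref{def:cell}. Such a pair contributes $\beta(\F)$ times the index in $\Z^{N+1}$ of the lattice spanned by
\[
A^\top e_{F_1},\ \dots,\ A^\top e_{F_k},\qquad A^\top e_{F_{k+1}}=-\mathbf 1,\qquad e_j\ \ (j\notin I).
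\]
That index is $|\det K|$. Now apply Theorem \ref{thm:chow} to each $Z_k$.
\end{proof}

\begin{theorem}\label{thm:polytope}
The polynomials $E_{L,A}$ and $R$ have the same Newton polytope. In particular, parts 1 and 3 of Theorem \ref{thm:main1} hold.
\end{theorem}

\begin{proof}
As in \cite[Section 2.2]{Est25}, we compare polytopes by restricting to curves. For a polynomial $Q$, let $h_Q(w)$ be the smallest $w$-weight of its monomials. Let $C=\P^1\setminus\{0,1,\infty\}$. Fix $p,q\in\Z^{N+1}$ and a generic $\zeta\in(\C^\times)^{N+1}$, and define $\psi:C\to(\C^\times)^{N+1}$ by $\psi_j(\tau)=\zeta_j\,\tau^{p_j}(1-\tau)^{q_j}$. The number of zeros of $Q\circ\psi$ on $C$, counted with multiplicity, is
\begin{equation}\label{eq:zeros}
\nu(Q)\,=\,-h_Q(p)-h_Q(q)-h_Q(-p-q).
\end{equation}
We compute the Euler characteristic of $W=\{(t,\tau)\in U\times C:f_{\psi(\tau)}(t)\ne0\}$ in two ways. Since $\zeta$ is generic, $\psi$ meets the components of $\nabla$ transversally and at generic points. Projecting $W$ to $C$ and using $\chi(C)=-1$ gives
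\[
(-1)^{d+1}\chi(W)\,=\,\chi^*+\nu(E_{L,A}).
\]
Next, refine the product fan to obtain a smooth toroidal modification $Y'\to Y\times\P^1$ on which $\psi(\tau)\star\varphi(t)$ is a morphism. Let $H'$ be its hyperplane class. The proof of \eqref{eq:chern} applies to $W\subset Y'$. The logarithmic cotangent bundle of $Y'$ is pulled back from $Y\times\P^1$, so its total Chern class is $c(\Omega^1_Y(\log D))\cdot(1+[\tau_0])$ for a generic point $\tau_0\in C$. By the transversality argument above, the pullback of $c_{d-k}(\Omega^1_Y(\log D))$ is represented by the closure of $P_k\times C$. Hence
\[
(-1)^{d+1}\chi(W)\,=\,\sum_k\deg Z_k+\sum_k\int_{\overline{P_k\times C}}(H')^{k+1}.
\]
The $k$-th integral counts the pairs $(x,\tau)\in Z_k\times C$ with $B\cdot\mathrm{diag}(\psi(\tau))\,x=0$, for generic $B$. The map $(B,\tau)\mapsto B\cdot\mathrm{diag}(\psi(\tau))$ is smooth. So, for generic $B$, this curve of matrices meets the components of the resultant hypersurface transversally and at generic points. The integral therefore equals $\nu(R_{Z_k})$, and we obtain $\nu(E_{L,A})=\nu(R)$.

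This holds for all $p$ and $q$. By \eqref{eq:zeros}, the function $h_{E_{L,A}}-h_R$ is additive on $\Z^{N+1}$. Hence the two Newton polytopes differ by a translation. It remains to see that both polynomials have degree $\chi^*$ in each variable $z_j$.

Over a generic line parallel to the $z_j$-axis, the varieties $X_z$ form a total space isomorphic to $U\times\C^\times$. Its Euler characteristic is zero, which says that $\chi^*-\deg_{z_j}E_{L,A}=0$. For $R_{Z_k}$, we may assume after row operations that the $j$-th column of $B$ is $(1,0,\dots,0)^\top$. The resultant is homogeneous of degree $\deg Z_k$ in the first row. The coefficient of $z_j^{\deg Z_k}$ is its value when that row is replaced by $e_j$. This value is nonzero, because no component of $Z_k$ lies in $\{x_j=0\}$. Hence $\deg_{z_j}R=\sum_k\deg Z_k=\chi^*$.
\end{proof}

\section{Hypergeometric systems and their series}\label{sec:5}

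In this section, $u$ is generic.

\begin{proposition}\label{prop:GM}
The module $M_{L,A}(u)$ is isomorphic to the $d$-th relative de Rham cohomology of the family $X_z$, twisted by $f_z^{-s-d-1}\ell^u$. It is regular holonomic of rank $\chi^*$, and its singular locus is $\nabla$. Away from $\nabla$, the components $g_0$ of its solutions are the integrals \eqref{eq:euler}.
\end{proposition}

\begin{proof}
We send the generator $g_b$ to the form $\ell^b\,\dd t$. The quotient by \eqref{eq:s1} and \eqref{eq:s2} is $\mathcal O(\hU)[z]\,\dd t$, on which $\partial_j$ acts as $\partial/\partial z_j+\ell^{a_j}$. Relation \eqref{eq:s3} is the derivative of $e^{f_z}\ell^{u+b}$ in the direction $\xi$. So $M_{L,A}(u)$ is the top relative de Rham cohomology of $\hU$, twisted by $e^{f_z}\ell^u$.

Write $\hU=U\times\C^\times$ with fiber coordinate $\tau=\ell^{a_0}$, so that $f_z=\tau h$ with $h\in\mathcal O(U)[z]$. The twisted differential along the fiber sends $\tau^m$ to $(m+s')\tau^m+h\,\tau^{m+1}$, where $s'=s+d+1\notin\Z$. It is injective on $\mathcal O(U)[z][\tau^{\pm1}]$. Its cokernel is the direct limit of copies of $\mathcal O(U)[z]$ under multiplication by $-h/(m+s')$. This is the connection $\mathcal O(U)[z][h^{-1}]\,h^{-s'}$, and the first claim follows. The same transformation is used in \cite[Section 6]{MT}.

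In particular, $M_{L,A}(u)$ is a direct image of a regular connection, so it is regular holonomic. Its fiber at any $z$ is the top twisted cohomology of $X_z\simeq\{f_z=1\}\subset\hU$. This has dimension $\chi_z$ by Theorem \ref{thm:known}(2). Over the complement of $\nabla$, the divisors $D+V_z$ have relative normal crossings. There the module is a vector bundle with connection, and its solutions are the integrals over twisted cycles \cite{Del}. It is not such a bundle near any $z\in\nabla$, because $\chi_z<\chi^*$.
\end{proof}

We now define the cycles in \eqref{eq:series}. Let $\gamma$ be an exponent of a cell $(\F,I)$ and put $\lambda=u+A\gamma$. Let $H_{\F,\gamma}$ be the $(d+1)$-st homology of $\hU_\F$, twisted by $\bar\ell^\lambda$. Given a cycle $\Gamma$ in this group, we scale the block $t^{(p)}$ by $\delta^{k+1-p}$ for small $\delta>0$. Then $|\ell_i'|<|\bar\ell_i|$ on $\Gamma$ for all $i$, in the notation of \eqref{eq:split}. So $\Gamma$ is also a twisted cycle on $\hU$ for $\ell^\lambda=\bar\ell^\lambda\prod_i(1+\ell_i'/\bar\ell_i)^{\lambda_i}$. For $\mu\in\lambda+\Z^{n+1}$, we write
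\[
P_\Gamma(\mu)\,=\,\int_\Gamma\ell^\mu\,\dd t,\qquad o_p(\mu)\,=\,\langle e_{F_p},\mu\rangle+\rk F_p\ \in\ \Z .
\]

\begin{lemma}\label{lem:periods}
The space $H_{\F,\gamma}$ has dimension $\beta(\F)$. We have $P_\Gamma(\mu)=0$ unless $o_p(\mu)\le0$ for $p\le k$ and $o_{k+1}(\mu)=0$. If all $o_p(\mu)$ vanish, then $P_\Gamma(\mu)=\int_\Gamma\bar\ell^\mu\,\dd t$. Finally, $\Gamma$ is zero in $H_{\F,\gamma}$ if $P_\Gamma$ vanishes identically.
\end{lemma}

\begin{proof}
Up to a rational vector, $\lambda$ is the projection of $u$ along the span of $\{a_j:j\in I\}$ onto the annihilator of $e_{F_1},\dots,e_{F_{k+1}}$. Since $u$ is generic, an integer vector pairs rationally with $\lambda$ only if it lies in the span of the $e_{F_p}$. Hence the local system of $\bar\ell^\lambda$ descends from $\hU_\F\simeq U_\F\times(\C^\times)^{k+1}$ to $U_\F$, where Theorem \ref{thm:known}(2) applies. The K\"unneth formula gives the dimension.

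Expand $\prod_i(1+\ell_i'/\bar\ell_i)^{\mu_i}$ in a binomial series, and split $\ell^\mu\,\dd t$ into terms which are homogeneous in each block. By invariance under the connected group $(\C^\times)^{k+1}$, only terms of degree zero in every block have a nonzero integral. The total degree of $\bar\ell^\mu\,\dd t$ in the first $p$ blocks is $o_p(\mu)$. Each homogeneous part of $\ell_i'/\bar\ell_i$ increases this degree for some $p\le k$, decreases it for none, and preserves it for $p=k+1$. This proves the second and third claims.

If $P_\Gamma$ vanishes identically, it follows that $\Gamma$ pairs to zero with all forms $\bar\ell^\mu\,\dd t$. These span the top twisted de Rham cohomology of $\hU_\F$, which is dual to $H_{\F,\gamma}$ by \cite{Del}.
\end{proof}

The proof also shows that each $P_\Gamma(\mu)$ is a finite sum of periods of $\hU_\F$.

\begin{theorem}\label{thm:series}
The series in Theorem \ref{thm:main2}(2) converge on the stated domain and form a basis of solutions of $M_{L,A}(u)$.
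\end{theorem}

\begin{proof}
\emph{The equations.} Write $\mu=u+b+A(\gamma+m)$. Equation \eqref{eq:s1} follows by shifting $m$ by $e_j$. The coefficients of $z^{\gamma+m}/(\gamma+m)!$ in \eqref{eq:s2} and \eqref{eq:s3} are
\[
\sum_i\eta_i\,P_\Gamma(\mu+e_i)\qquad\text{and}\qquad\sum_i\xi_i\,\mu_i\,P_\Gamma(\mu-e_i).
\]
The first is zero because $\sum_i\eta_i\ell_i=0$. The second is the integral of the derivative of $\ell^\mu$ in the direction $\xi$, so it is zero by Stokes' theorem.

\emph{Convergence.} For a nonzero term, we have $m_j\ge0$ for $j\notin I$. By Lemma \ref{lem:periods}, we also have $q_p:=-o_p(\mu)\ge0$ for $p\le k$, and $o_{k+1}(\mu)=0$. Since $K$ is invertible, these $N+1$ quantities are affine coordinates for $m$. With $v$ as in Definition \ref{def:cell},
\[
\langle w,m\rangle\,=\,\sum_{j\notin I}\bigl(w_j+\langle v,a_j\rangle\bigr)\,m_j+\sum_{p\le k}c_p\,q_p+\text{constant}.
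\]
All coefficients on the right are positive. Thus $\langle w,m\rangle\ge\kappa\|m\|_1-O(1)$ for some $\kappa>0$. The condition $o_{k+1}(\mu)=0$ fixes $\sum_jm_j$, so $1/(\gamma+m)!$ grows at most exponentially in $\|m\|_1$ by Stirling's formula. The same holds for $P_\Gamma(\mu)$, because $\Gamma$ is compact. The exponential rates and $\kappa$ do not depend on $b$. Hence all $g_b$ converge for small $\varepsilon$.

\emph{Independence.} We claim that the class of $\gamma$ modulo $\Z^{N+1}$ determines the cell. Up to a rational vector, $(\gamma_j)_{j\in I}$ is $-K^{-1}(\langle e_{F_p},u\rangle)_p$. These are $k+1$ independent rational linear forms in $u$. Since $u$ is generic, the class of $\gamma$ determines these forms. It therefore determines $I$ and the span of the $e_{F_p}$. These in turn determine $v$, and $v$ determines $\F$.

Series with different classes have different monodromy characters on the domain of convergence. So it suffices to fix $(\F,I)$ and $\gamma$. If all $g_b$ vanish, their terms with $m=0$ show that $P_\Gamma$ vanishes identically, so $\Gamma=0$ by Lemma \ref{lem:periods}. We have found $\sum|\det K|\,\beta(\F)$ independent solutions. This number is the rank $\chi^*$, by Lemma \ref{lem:R} and Proposition \ref{prop:GM}.
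\end{proof}

\begin{corollary}\label{cor:MT}
Let $A=-\mathrm{Id}$ and $w_0<\dots<w_n$. For each decreasing flag $\F$, put $\gamma_{i_p}=\rk F_p-\rk F_{p-1}+\sum_{i\in F_p\setminus F_{p-1}}u_i$, and let the other entries of $\gamma$ be zero. As $\F$ varies and $\Gamma$ ranges over a basis of $H_{\F,\gamma}$, the series
\[
\sum_{m\in\Z^{n+1}}\frac{z^{\gamma+m}}{(\gamma+m)!}\,\int_\Gamma\ell^{\,u-\gamma-m}\,\dd t
\]
are $\chi^*$ linearly independent solutions of the matroid hypergeometric system $M_L(u)$ of \cite{MT}. They form a basis of the space of Euler integrals \eqref{eq:euler}.
\end{corollary}

\begin{proof}
These are the components $g_0$ of the basis in Theorem \ref{thm:series}. They span the Euler integrals by Proposition \ref{prop:GM}, and Euler integrals solve $M_L(u)$ by \cite[Section 5]{MT}. For independence, we may again fix $\F$. Consider the terms where $m$ sums to zero on each set $F_p\setminus F_{p-1}$ and $m_j\in\{0,1\}$ for $j\notin I$. Their factors $1/(\gamma+m)!$ are nonzero, and all $o_p$ vanish. By Lemma \ref{lem:periods}, their coefficients include the pairings of $\Gamma$ with all forms $\dd t/\prod_{j\in J}\bar\ell_j$, where $J\supset I$ is a basis of the matroid of $L_v$. These span the logarithmic top forms on $\hU_\F$. They therefore span the top twisted cohomology, since the exponents are generic on $U_\F$ \cite{ESV}. Hence $g_0=0$ implies $\Gamma=0$.
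\end{proof}

\section{Feynman integrals}\label{sec:6}

Let $G$ be a graph with $E$ edges and $h$ loops. Up to a gamma factor, its Feynman integral in space-time dimension $\mathsf D$ is
\begin{equation}\label{eq:feynman}
\int_{\alpha>0}\alpha^\nu\;\mathcal U(\alpha)^{-\mathsf D/2}\;\Phi(\alpha)^{-s}\;\frac{\Omega(\alpha)}{\alpha_1\cdots\alpha_E},\qquad s=\nu_1+\dots+\nu_E-h\mathsf D/2 .
\end{equation}
Here $\mathcal U$ is the first Symanzik polynomial and $\Phi$ is the second one divided by $\mathcal U$. Choose any routing $(q_e)$ of the external momenta through the edges. In Euclidean signature,
\begin{equation}\label{eq:Phi}
\Phi\,=\,\sum_e(m_e^2+q_e^2)\,\alpha_e-\sum_{e,e'}(q_e\cdot q_{e'})\,\alpha_e\alpha_{e'}J_{ee'},\qquad J=Q\,\bigl(Q^\top\mathrm{diag}(\alpha)\,Q\bigr)^{-1}Q^\top,
\end{equation}
where the columns of $Q$ form a basis of the cycle space. We view $\alpha_e$ as a resistance. Then $J_{ee'}$ is the current in $e'$ caused by a unit voltage source in $e$.

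\begin{proof}[Proof of Theorem \ref{thm:main3}]
A $2$-connected series-parallel graph is encoded by a trivalent tree $\mathcal T$, see \cite{Duf}. The leaves of $\mathcal T$ are the edges of $G$, and each inner vertex is labeled \emph{series} or \emph{parallel}. Each edge of $\mathcal T$ splits $G$ into two networks with two common terminals. For an oriented edge $\epsilon$ of $\mathcal T$, let $\bar\epsilon$ be its reverse, and let $r_\epsilon(\alpha)$ be the resistance of the network at its tail. If $\epsilon,\epsilon',\epsilon''$ point to the same inner vertex, then
\begin{equation}\label{eq:laws}
r_{\bar\epsilon}=r_{\epsilon'}+r_{\epsilon''}\quad\text{(series)},\qquad r_{\bar\epsilon}^{-1}=r_{\epsilon'}^{-1}+r_{\epsilon''}^{-1}\quad\text{(parallel)}.
\end{equation}
The ratios $\rho_\epsilon=r_\epsilon/(r_\epsilon+r_{\bar\epsilon})$ therefore satisfy the \emph{linear} equations
\begin{equation}\label{eq:linear}
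\rho_\epsilon+\rho_{\bar\epsilon}=1,\qquad\rho_\epsilon+\rho_{\epsilon'}+\rho_{\epsilon''}=1\ \ \text{(series)},\qquad\rho_{\bar\epsilon}+\rho_{\bar\epsilon'}+\rho_{\bar\epsilon''}=1\ \ \text{(parallel)}.
\end{equation}
Let $L$ be the linear space obtained by homogenizing \eqref{eq:linear} with a new coordinate $\ell_0$. Thus $U$ is the set of solutions of \eqref{eq:linear} with all $\rho_\epsilon\ne0$.

Conversely, given $\rho\in U$, we define nonzero numbers $r_\epsilon$ by
\[
\frac{r_\epsilon}{r_{\bar\epsilon}}=\frac{\rho_\epsilon}{\rho_{\bar\epsilon}},\qquad\frac{r_\epsilon}{r_{\epsilon'}}=\frac{\rho_\epsilon}{\rho_{\epsilon'}}\ \ \text{(series)},\qquad\frac{r_\epsilon}{r_{\epsilon'}}=\frac{\rho_{\bar\epsilon'}}{\rho_{\bar\epsilon}}\ \ \text{(parallel)}.
\]
Since $\mathcal T$ is a tree, these conditions are consistent and determine $r$ up to a common factor. By \eqref{eq:linear}, the laws \eqref{eq:laws} hold. Hence $r_\epsilon=r_\epsilon(\alpha)$, where $\alpha$ lists the values of $r$ at the leaves. This identifies $U$ with an open subset of $\P^{E-1}$, and the chamber $\rho>0$ with the simplex $\alpha>0$.

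Call a homogeneous function of $\alpha$ \emph{monomial} if it is a constant times a power of $\alpha_1$ times a Laurent monomial in $\rho$. All $r_\epsilon$ are monomial, and in particular so are all $\alpha_e$. Let two networks have first Symanzik polynomials $\mathcal U_1,\mathcal U_2$ and resistances $r_1,r_2$. Their series composition has polynomial $\mathcal U_1\mathcal U_2$, and their parallel composition has $\mathcal U_1\mathcal U_2(r_1+r_2)$. At a parallel vertex we have $r_{\epsilon'}+r_{\epsilon''}=r_{\epsilon'}r_{\epsilon''}/r_{\bar\epsilon}$. The graph $G$ itself is the parallel composition of the two sides of any $\epsilon$, and $r_\epsilon+r_{\bar\epsilon}=r_\epsilon/\rho_\epsilon$. So $\mathcal U$ is monomial.

If $\epsilon$ starts at the leaf $e$, then $J_{ee}=\rho_\epsilon/r_\epsilon$. Follow the path in $\mathcal T$ from $e$ to $e'$. Up to sign, the current is unchanged at a series vertex, and it is multiplied by a ratio of two resistances at a parallel vertex. So $J_{ee'}$ is monomial. Finally, the form $\Omega(\alpha)/\prod_e\alpha_e$ has no zeros or poles on $U$. It is therefore a monomial multiple of the standard form.

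With independent kinematics, the masses and the symmetric matrix $(q_e\cdot q_{e'})$ are arbitrary. Indeed, any vectors $q_e$ route some external momenta. By \eqref{eq:Phi}, the function $\Phi$ thus ranges over the \emph{entire} linear span of the monomial functions $\alpha_e$ and $\alpha_e\alpha_{e'}J_{ee'}$. Choose a basis among them and divide it by $\alpha_1\ell_0$. Up to constants, this gives monomials $\ell^{a_0},\dots,\ell^{a_N}$ of degree $-1$, and $\Phi/(\alpha_1\ell_0)=f_z$. The map from the kinematic space to $z$ is linear and surjective, so the $z_j$ are independent. The integral \eqref{eq:feynman} now has the form \eqref{eq:euler}.

Each $\rho_\epsilon$ lies in the circuit $\{\ell_0,\rho_\epsilon,\rho_{\bar\epsilon}\}$, so $M$ is connected. The term $k=0$ in \eqref{eq:chern} gives $\chi^*\ge\beta(M)>0$, so that Theorems \ref{thm:main1} and \ref{thm:main2} apply.
\end{proof}

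\begin{remark}\label{rem:physical}
A generic $u$ inserts additional powers of the positive functions $\rho_\epsilon$ into \eqref{eq:feynman}. The polynomial $E_{L,A}$ also bounds the singularities without them. For positive masses and Euclidean momenta, we have $\Phi\ge\sum_em_e^2\alpha_e$ and $|\alpha_e\alpha_{e'}J_{ee'}|\le\sqrt{\alpha_e\alpha_{e'}}$. Hence the closure of the chamber in $Y$ misses $V_z$. By Lemma \ref{lem:transversal}, the triples $(Y,D,V_z)$ form a locally trivial family over the complement of $\nabla$. So the chamber can be transported, and a convergent integral \eqref{eq:feynman} continues analytically along every path which avoids $V(E_{L,A})$.
\end{remark}

In two dimensions, no condition on the minors of $G$ is needed. In light-cone coordinates, the squared momentum of an edge is a product $x_ey_e$. For fixed external momenta, $x_e$ and $y_e$ are affine linear functions on two copies of $\C^h$.

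\begin{proposition}\label{prop:2d}
For any bridgeless graph, consider the two-dimensional Feynman integral
\[
\int\prod_e\,(x_ey_e+m_e^2)^{-\nu_e}\;x_e^{\kappa_e}\,y_e^{\kappa_e'}\ \dd x\,\dd y
\]
with analytic regulators $\nu,\kappa,\kappa'$. Its Feynman parameter form is an integral \eqref{eq:euler} with $2E$ independent coefficients $z_e,z_e'$, up to a monomial factor in $z'$. Here $m_e^2=z_e/z_e'$.
\end{proposition}

\begin{proof}
Feynman parameters replace the product of propagators by a power of $\sum_e\alpha_e(x_ey_e+m_e^2)$, with $\alpha_1=1$. Let $U\subset\C^{2h+E-1}$ be the complement of the hyperplanes $x_e=0$, $y_e=0$ and $\alpha_e=0$. Let $A$ encode the monomials $\alpha_e$ and $\alpha_ex_ey_e$. The general $f_z$ is $\sum_e\alpha_e(z_e'\,x_ey_e+z_e)$, and rescaling $\alpha$ and $f_z$ sets all $z'_e$ equal to one.
\end{proof}

For the regulated integrals in this section, Theorems \ref{thm:main1} and \ref{thm:main2} thus give the number of master integrals, all Landau singularities, the Newton polytope of their equation, and a basis of series in the physical variables.

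\section{Open questions}\label{sec:7}

For special $u$, the exponents of different cells collide and logarithms appear. In the toric case, the limiting series are described by the cohomology ring of a toric variety.

\begin{question}
What replaces this ring for a pair $(L,A)$? Which limits of the series \eqref{eq:series} span the integrals \eqref{eq:feynman} without additional regulators?
\end{question}

Along an edge of the secondary polytope, two of our bases are related by a connection matrix.

\begin{question}
If $L$ is real, are these matrices determined by $A$ and the oriented matroid of $L$?
\end{question}

Our proof of Theorem \ref{thm:main3} depends on the tree $\mathcal T$.

\begin{question}
Does the conclusion of Theorem \ref{thm:main3} fail for every graph with a $K_4$ minor?
\end{question}

\end{document}
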